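\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Var{\operatorname{Var}}
\def\F{\mathcal{F}}
\def\L{\mathcal{L}}
\def\En{\mathcal{E}}
\def\1{\mathbf{1}}
\def\LL{L\log L}
\def\ii{\mathrm{i}}
\def\grow{\{Z_n\to\infty\}}

\begin{document}

\title{An entropy criterion for the consistent estimation of demographic stochasticity in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when demographic and environmental stochasticity can both be recovered from one trajectory of a supercritical branching process. The model includes branching processes in a random environment and controlled branching processes whose control variance grows faster than linearly. The law $\mu$ of the environmental growth factor can always be estimated. For bounded environments, we show that a demographic variance known up to a constant factor can be estimated consistently if and only if $\mu$ has no density in $\LL$, that is, if and only if the entropy of $\mu$ is $-\infty$. When the entropy is finite, nothing but $\mu$ can be estimated. When it is not, a single explicit estimator is strongly consistent, with no prior knowledge of $\mu$. If the demographic variance may depend arbitrarily on the environment, then the continuous parameters that can be estimated for a given $\mu$ are exactly those determined by the law of that variance over the singular part of $\mu$.
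\end{abstract}

\textit{Keywords:} branching process, random environment, control function, consistent estimation, entropy.

\smallskip

2020 MSC: 60J80, 60K37, 62M05.

\section{Introduction}\label{sec:intro}

Branching processes describe populations whose members reproduce at random. Ecologists distinguish two sources of this randomness \cite{engen98,lande03}. \textit{Demographic stochasticity} comes from the independent fates of individuals, and \textit{environmental stochasticity} comes from conditions shared by a whole generation. The standard model with both is the \textit{branching process in a random environment} (BPRE) \cite{smith69,kersting17}, in which a new offspring distribution is drawn independently for each generation. If this distribution has (random) mean $M$ and variance $V$, then the population sizes satisfy
\begin{equation}\label{eq:var}
\Var(Z_1\mid Z_0=z)=z^2\,\Var(M)+z\,\E V .
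\end{equation}
The coefficients $\Var(M)$ and $\E V$ are the environmental and the demographic variance. Ecological practice advises against estimating both from one series of counts; see \cite[Chapter 1.7.1]{lande03} and the discussion in \cite{bhk25}.

We work with the more general recursion
\begin{equation}\label{eq:model}
Z_{n+1}=\sum_{i=1}^{\phi_n(Z_n)}\xi_{n,i},\qquad n\ge0,
\end{equation}
in which both the number of progenitors $\phi_n(z)$ and the offspring numbers $\xi_{n,i}$ may depend on the environment of generation $n$. The choice $\phi_n(z)=z$ gives a BPRE, and a fixed offspring distribution gives a \textit{controlled branching process} (CBP) \cite{yanev76}. The pair $(M,V)$ has a natural meaning for all these processes (Section \ref{sec:model}). We write $\mu$ for the law of $M$.

An estimator $\hat\theta_n=\hat\theta_n(Z_0,\dots,Z_n)$ of a parameter $\theta$ is \textit{weakly} (respectively \textit{strongly}) \textit{consistent} on a class of processes if, for every process in the class and every initial size, $\hat\theta_n\to\theta$ in probability (respectively almost surely) on the event $\grow$. We call $\theta$ \textit{estimable} if it has a weakly consistent estimator. Following Braunsteins, Hautphenne and Kerlidis \cite{bhk25}, we ask two questions.
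\begin{itemize}
\item \textbf{Q1}: Which parameters are not estimable?
\item \textbf{Q2}: How can the others be estimated?
\end{itemize}
We consider three scenarios.
\begin{itemize}
\item \textbf{S1} (Section \ref{sec:S1}): $\E(V\mid M)=\theta\, v(M)$, where $v$ is known and $\theta$ is unknown. This includes the case where $V$ is constant or independent of $M$.
\item \textbf{S2} (Section \ref{sec:S2}): the dependence of $V$ on the environment is arbitrary.
\item \textbf{S3} (Section \ref{sec:S3}): the environmental term in \eqref{eq:var} has order $z^{2\gamma}$ with $1/2<\gamma<1$.
\end{itemize}

In a constant environment the answers are classical. The offspring variance is estimable \cite{dion75,heyde74}, and Lockhart \cite{lockhart82} showed that, lattice parameters aside, only the mean and the variance are. Wei and Winnicki \cite{wei90} added immigration. The paper \cite{bhk25} treats CBPs whose control variance grows at most linearly, so that the two terms in \eqref{eq:var} have the same order. It leaves open the case of faster growth, which is the one usually assumed by modellers. It also asks whether its assumption of linear divisibility can be relaxed, and suggests that its arguments extend to BPREs. For random environments, growth parameters were estimated by Dion and Esty \cite{dion79}, and inference from replicated trajectories is studied in \cite{jiang25}. Large deviations for CBPs with a random slope are obtained in \cite{gonzalez26}. We know of no earlier result that decides whether the demographic variance can be estimated from one trajectory in these models.

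Our main result is that the answer depends on the entropy of $\mu$. Write $\mu\in\LL$ if $\mu$ has a density $f$ with $\int f\log^+f<\infty$. For compactly supported $\mu$, this says that the differential entropy is finite. (It is a regularity condition on $\mu$, unrelated to the Kesten--Stigum moment condition.) For bounded environments we prove the following.
\begin{enumerate}
\item If $\mu\in\LL$, then $\mu$ is estimable and nothing else is (Proposition \ref{prop:mu} and Theorem \ref{thm:no}). This part also covers unbounded environments such as the lognormal.
\item If $\mu\notin\LL$, then in \textbf{S1} one explicit estimator of $\theta$, the same for all such $\mu$, is strongly consistent (Theorem \ref{thm:yes}). The same threshold applies in \textbf{S3} (Theorem \ref{thm:gamma}).
\item In \textbf{S2}, the demographic variance $\E V$ is estimable if and only if $\mu$ is singular, and then so is the whole law of $(M,V)$. For an arbitrary $\mu$ we identify all continuous estimable parameters (Theorem \ref{thm:lebesgue}).
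\end{enumerate}
In the sense of consistency, the ecological advice is therefore correct exactly for environments of finite entropy. None of our results requires linear divisibility.

The non-existence proof follows the strategy of \cite{lockhart82,bhk25}, which is to compare the laws of two processes started from a large size. It uses a Hellinger bound in the tradition of \cite{kakutani48,kls86}, together with de Bruijn's identity \cite{stam59}. The estimators are built on the Green's formula computation behind Zygmund's $\LL$ theorem for conjugate functions \cite{stein33,garnett07}. Our problem also resembles deconvolution with an unknown noise variance \cite{matias02,schwarz10}. There, however, the noise level is fixed, whereas here it decays geometrically.

Section \ref{sec:motivation} gives an example and an informal explanation of the criterion. Section \ref{sec:results} states the results and Section \ref{sec:remarks} discusses them. The non-existence results are proved in Section \ref{sec:proofsno}, and the consistency results in Section \ref{sec:proofsyes}.

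\section{Motivation}\label{sec:motivation}

\subsection{An overdispersed population}

Consider a BPRE whose offspring distribution, given $M$, is negative binomial with mean $M$ and variance $\theta M$. Here $\theta\ge1$, and $\theta=1$ is the Poisson case. Our theorems give the following answers for the dispersion $\theta$.
\begin{enumerate}
\item[(i)] If $M$ takes finitely many values, or has a Cantor distribution, then $\theta$ is estimable even if $\mu$ is unknown.
\item[(ii)] If $M$ is uniform or lognormal, then $\theta$ is not estimable even if $\mu$ is known. For any two values of $\theta$, the laws of the whole trajectory have the same null sets on $\grow$.
\item[(iii)] If $M$ has density proportional to $(x-2)^{-1}|\log(x-2)|^{-s}$ on $(2,5/2)$, where $s>1$, then $\theta$ is estimable if and only if $s\le2$.
\end{enumerate}
By (iii), the dividing line is not between discrete and continuous environments, nor between singular and absolutely continuous ones.

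\subsection{Why entropy appears}

The following heuristic is not used in the proofs. For a large population, the central limit theorem gives
\[
Z_{k+1}/Z_k\approx M_k+\sqrt{t_kV_k}\,N_k,\qquad t_k=1/Z_k,
\]
with $N_k$ standard normal. Each generation thus supplies one draw from $\mu$, blurred at scale $\sqrt{t_k}$. The blur can be detected only if $\mu$ has structure at that scale. Let $\mu^t$ be the convolution of $\mu$ with $\mathrm N(0,t)$, and let $I$ denote Fisher information. One generation carries information about $V$ of order at most $tI(\mu^t)$. The population spends a bounded expected time at each dyadic scale, so the total information is of order at most $\int_0^1I(\mu^t)\,dt$. By de Bruijn's identity, this integral is finite exactly when the entropy of $\mu$ is finite.

For the converse there is an obstacle when $\mu$ is unknown. The data reveal $\mu$ only down to scales polynomial in $1/n$, while the blur in generation $n$ is exponentially small. We therefore use the whole trajectory to learn $\mu$, and then return to the first $O(\log n)$ generations to measure the blur.

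\section{Estimation in a random environment}\label{sec:results}

\subsection{The model}\label{sec:model}

Let $\eta_0,\eta_1,\dots$ be i.i.d.\ copies of a random environment $\eta$. Given $\eta_n$ and the past, the variables $\phi_n(z),\xi_{n,1},\xi_{n,2},\dots$ in \eqref{eq:model} are independent and $\N_0$-valued. The law of $\phi_n(z)$ depends only on $(\eta_n,z)$, and the $\xi_{n,i}$ have a common law that depends only on $\eta_n$. Set
\[
m=\E(\xi\mid\eta),\qquad\sigma^2=\Var(\xi\mid\eta),\qquad
\kappa=\sum_{j\ge0}\P(\xi=j\mid\eta)\wedge\P(\xi=j+1\mid\eta).
\]
Let $\Pi$ be the class of processes that satisfy the following conditions for some $q>0$.
\begin{itemize}
\item[(A1)] There are functions $A>0$ and $B\ge0$ of $\eta$ such that, for each $z$, the pair $(\eta,\phi(z))$ can be coupled with a standard normal variable $N'$, independent of $\eta$, so that
\[
\P\big(|\phi(z)-Az-\sqrt{Bz}\,N'|>z^{1/2-q}\big)=O(z^{-q}).
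\]
\item[(A2)] $\E\,\Gamma^q<\infty$, where $\Gamma=A+1/A+B+\E(\xi^3\mid\eta)+1/\kappa$.
\item[(A3)] $\rho:=\E\log(Am)>0$.
\end{itemize}
Let $\Pi^{(b)}$ be the subclass of \textit{bounded} processes, those for which $\Gamma$ is bounded.

Condition (A1) holds for $\phi(z)=z$ and for $\phi(z)=\lfloor Az\rfloor$. It also holds for $\mathrm{Poi}(Az)$ and $\mathrm{Bin}(z,A)$ controls, which lie within $L^1$-Wasserstein distance $1$ of the matching normal law \cite{goldstein10}. The term $1/\kappa$ in (A2) excludes lattice effects, and (A3) is supercriticality. Define
\[
M=Am,\qquad V=A\sigma^2+Bm^2,
\]
and let $Q$ be the law of $(M,V)$, with first marginal $\mu$. For a BPRE, $M$ and $V$ are the variables in \eqref{eq:var}. For a bounded process, $Q$ has compact support in $(0,\infty)^2$.

We write $\P_z$ for the law of the trajectory started from $z$. The data will enter through
\[
R_k=Z_{k+1}/Z_k,\qquad t_k=1/Z_k,\qquad\hat\mu_n=\frac1n\sum_{k=0}^{n-1}\delta_{R_k},
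\]
with $R_k=0$ and $t_k=\infty$ if $Z_k=0$. The environmental part of the model is always estimable.

\begin{proposition}\label{prop:mu}
For every process in $\Pi$, $\P_z(Z_n\to\infty)\to1$ as $z\to\infty$. For every initial size, $\hat\mu_n\to\mu$ weakly, almost surely on $\grow$.
\end{proposition}

\subsection{Environments of finite entropy}\label{sec:no}

Our answer to \textbf{Q1} is that $V$ is invisible wherever $\mu$ has finite entropy. Primes refer to a second process.

\begin{theorem}\label{thm:no}
Consider two processes in $\Pi$ with the same $\mu$. Suppose that there is a Borel set $U$ such that $Q$ and $Q'$ agree outside $U\times(0,\infty)$, the restriction of $\mu$ to $U$ has a density $f$, and both processes satisfy
\begin{equation}\label{eq:cond}
\E\big[\log^+f(M)\,(1+|\log V|)^3;\ M\in U\big]<\infty .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] $\|\P_z-\P'_z\|_{TV}\to0$ as $z\to\infty$.
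\item[(ii)] No parameter that differs between the two processes is estimable on a class containing both.
\item[(iii)] If the two transition matrices have the same positive entries, then for every $z$ the restrictions of $\P_z$ and $\P'_z$ to $\grow$ are mutually absolutely continuous.
\end{enumerate}
\end{theorem}

For bounded processes, \eqref{eq:cond} just says that $\int_Uf\log^+f<\infty$. For general processes in $\Pi$, it holds whenever $\int_Uf(\log^+f)^p<\infty$ for some $p>1$, by H\"older's inequality. The main case is $U=(0,\infty)$, where the only requirement linking the two processes is that they share $\mu$. The case $U=\emptyset$ shows that every estimable parameter is a function of $Q$. For constant $A$ and $B$, this is the conclusion of \cite{bhk25} for controls with linear mean and variance, with (A1) in place of linear divisibility.

\subsection{A demographic variance known up to a factor}\label{sec:S1}

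Suppose that
\begin{equation}\label{eq:S1}
\E(V\mid M)=\theta\,v(M),
\end{equation}
where $v:\R\to\R$ is known, locally Lipschitz, and positive on the support of $\mu$. For $x\in\R$ and $y>0$, let
\[
\hat g_n(x,y)=\log\bigg|1+\frac1n\sum_{k=0}^{n-1}\frac{\ii}{x+\ii y-R_k}\bigg|,
\qquad
\hat\Psi_j(x)=\int_{2^{-j}}^{2^{1-j}}y^2\,\partial_y\hat g_n(x,y)\,dy .
\]
Set
\[
J_n=\big\lfloor\tfrac1{12}\log_2n\big\rfloor,\qquad
\hat D_n=\int\hat g_n(x,2^{-J_n})\,\hat\mu_n(dx),\qquad
\Lambda_n=2\vee\big\lfloor\hat D_n^{1/20}\big\rfloor,
\]
and let $k_j$ be the first generation with $t_{k_j}\le4^{-j}/\Lambda_n$. Our estimator is
\begin{equation}\label{eq:est}
\hat\theta_n=\frac{\sum_{j=1}^{J_n}t_{k_j}^{-1}\big(\hat\Psi_j(R_{k_j})-\int\hat\Psi_j\,d\hat\mu_n\big)}{\int v(x)\,\hat g_n(x,2^{-J_n})\,\hat\mu_n(dx)},
\end{equation}
with $\hat\theta_n=0$ if this cannot be computed from $Z_0,\dots,Z_n$. Near an isolated atom $x_0$ of $\mu$, the $j$th summand is roughly proportional to $Z_{k_j}(R_{k_j}-x_0)^2$. So \eqref{eq:est} extends the variance estimator of \cite{dion75,heyde74}.

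\begin{theorem}\label{thm:yes}
The estimator $\hat\theta_n$ is strongly consistent for $\theta$ on the class of all processes in $\Pi^{(b)}$ that satisfy \eqref{eq:S1} and have $\mu\notin\LL$.
\end{theorem}

\begin{corollary}[Entropy criterion]\label{cor:main}
Let $\mu$ have compact support in $(0,\infty)$, with $\int\log x\,\mu(dx)>0$. On the class of processes in $\Pi^{(b)}$ that have this $\mu$ and satisfy \eqref{eq:S1}, the parameter $\theta$ is estimable if and only if $\mu\notin\LL$.
\end{corollary}

\begin{exmp}\label{ex:control}
Consider a bounded CBP with a known control $\phi(z)=\lfloor Az\rfloor$ and an unknown offspring distribution. Then $M=mA$ and $V=(\sigma^2/m)M$. The mean $m=\E M/\E A$ is estimable. By Theorems \ref{thm:no} and \ref{thm:yes}, the variance $\sigma^2$ is estimable if and only if the law of $A$ is not in $\LL$. In contrast, $\sigma^2$ is estimable for known controls of linear variance, under moment conditions \cite{bhk25}.
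\end{exmp}

\subsection{An arbitrary demographic variance}\label{sec:S2}

Without \eqref{eq:S1}, what is learnt about $V$ for some values of $M$ says nothing about $V$ for other values. The entropy criterion then gives way to the Lebesgue decomposition of $\mu$.

Fix $\mu$ as in Corollary \ref{cor:main} and constants $0<v_-<v_+<\infty$. Let $\Theta$ be the set of laws on $(0,\infty)\times[v_-,v_+]$ with first marginal $\mu$, equipped with the weak topology. Let $\Pi_\Theta$ be the class of bounded processes with $Q\in\Theta$. Choose a Lebesgue-null Borel set $S$ that carries the singular part of $\mu$, and let $Q_S$ be the restriction of $Q$ to $S\times[v_-,v_+]$.

\begin{theorem}\label{thm:lebesgue}
\begin{enumerate}
\item[(i)] On the class of all processes in $\Pi^{(b)}$ for which the law of $M$ is singular with respect to Lebesgue measure, there are strongly consistent estimators of $\E V$ and of $Q$ (in the weak topology).
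\item[(ii)] A continuous parameter $\theta:\Theta\to\R$ is estimable on $\Pi_\Theta$ if and only if $\theta(Q)$ depends only on $Q_S$. In that case it has a strongly consistent estimator.
\end{enumerate}
In particular, $\E V$ is estimable on $\Pi_\Theta$ if and only if $\mu$ is singular.
\end{theorem}

The estimators in (i) use no prior knowledge of the law of $M$.

\subsection{Control variances between linear and quadratic}\label{sec:S3}

Fix a known exponent $\gamma\in(1/2,1)$. Consider a CBP with $\E\xi^3<\infty$ and $\kappa>0$, in which (A1) is replaced by
\[
\P\big(|\phi(z)-\alpha z-Az^\gamma-\sqrt{Bz}\,N'|>z^{1/2-q}\big)=O(z^{-q}).
\]
Here $\alpha$ is a constant with $\omega:=m\alpha>1$, and $A\in\R$ and $B\ge0$ are bounded functions of $\eta$. Now set $M=mA$ and $V=\alpha\sigma^2+Bm^2$, and again let $\mu$ be the law of $M$. At time $n$, use
\[
\hat\omega_n=Z_n/Z_{n-1},\qquad R_k=(Z_{k+1}-\hat\omega_nZ_k)/Z_k^\gamma,\qquad t_k=Z_k^{1-2\gamma}\qquad(k<n)
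\]
in the definitions of $\hat\mu_n$ and $\hat\theta_n$.

\begin{theorem}\label{thm:gamma}
The estimators $\hat\omega_n$ and $\hat\mu_n$ are strongly consistent for $\omega$ and $\mu$. Two processes with the same $\omega$ and the same $\mu\in\LL$ satisfy conclusions (i)--(iii) of Theorem \ref{thm:no}. If $\mu\notin\LL$ and \eqref{eq:S1} holds, then $\hat\theta_n$ is strongly consistent for $\theta$.
\end{theorem}

\section{Concluding remarks}\label{sec:remarks}

Common continuous models of the environment, such as the lognormal, have finite entropy. For these models, Theorem \ref{thm:no} shows that the demographic variance cannot be estimated consistently from one series of counts. Example \ref{ex:control} adds that a separate study of the environment does not remove the problem. Further data are needed, for example on individual reproduction. Models with finitely many environmental states behave in the opposite way. Such a model will yield a consistent estimator of the demographic variance, but that consistency rests on the discreteness assumption.

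We leave three questions open. First, \eqref{eq:est} was designed to work for every $\mu\notin\LL$, and it converges very slowly. We have not determined the best possible rates. Second, our consistency results for $V$ assume a bounded environment, while Theorem \ref{thm:no} does not. Third, it would be interesting to find the criterion for Markovian or stationary environments.

\section{Proofs of non-existence results}\label{sec:proofsno}

We write $[x]$ for the integer nearest to $x$, and $N$ for a standard normal variable independent of $(M,V)$. The constants $C,c>0$ may change from line to line, and $q>0$ may be decreased.

\subsection{Gaussian approximation and growth}

We have $m\ge\kappa$ and $\sigma^2\ge\kappa/4$, while $m,\sigma^2\le\E(\xi^3\mid\eta)$. Thus $\Gamma^{-2}\le M\le\Gamma^2$ and $\Gamma^{-2}/4\le V\le2\Gamma^3$. By (A2), $M^{\pm1}$ and $V^{\pm1}$ have finite moments of some positive order.

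\begin{lemma}\label{lem:gauss}
For a process in $\Pi$, $\|\L(Z_1\mid Z_0=z)-\L([zM+\sqrt{zV}N])\|_{TV}=O(z^{-q})$.
\end{lemma}

\begin{proof}
We use two known bounds. For i.i.d.\ $\N_0$-valued $\xi_i$,
\[
\Big\|\L\Big(\sum_{i\le l}\xi_i\Big)-\L\big([lm+\sqrt l\,\sigma N]\big)\Big\|_{TV}\le C\,\frac{1+\E\xi^3/\sigma^2}{\sqrt{l\kappa}},
\]
with an absolute constant $C$. This follows from \cite[Lemmas 5.4 and 5.5]{bhk25}, which rest on \cite[Theorem 7.4]{chen11} and \cite[Corollary 1.6]{mattner07}. Also, by \cite[Theorem 1.3]{devroye18},
\[
\|\mathrm N(a,s)-\mathrm N(a',s')\|_{TV}\le\frac{3|s-s'|}{2s}+\frac{|a-a'|}{2\sqrt s}.
\]
Fix a small $\delta>0$. Outside an event of probability $O(z^{-c})$, we have $\Gamma\le z^\delta$ and $|N'|\le z^\delta$, and the deviation in (A1) is at most $z^{1/2-q}$. Then $\phi(z)=Az(1+O(z^{3\delta-1/2}))$. Condition on $(\eta,N',\phi(z))$. By the two bounds, the conditional law of $Z_1$ is within $O(z^{C\delta-(q\wedge1/2)})$ of the conditional law of
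\[
\big[mAz+m\sqrt{Bz}\,N'+\sigma\sqrt{Az}\,N''\big],
\]
where $N''$ is a further independent standard normal. Take $\delta$ small and average over the conditioning.
\end{proof}

Using a maximal coupling at each step, we may construct the process together with i.i.d.\ copies $(M_k,V_k,N_k)$ of $(M,V,N)$ as follows. Let $\F_k$ be generated by $Z_0,\dots,Z_k$ and the triples with index less than $k$. The $k$th triple is independent of $\F_k$, and when $Z_k\ge1$ the identity
\begin{equation}\label{eq:couple}
Z_{k+1}=\big[Z_kM_k+\sqrt{Z_kV_k}\,N_k\big]
\end{equation}
fails with conditional probability at most $CZ_k^{-q}$. Put $Y_k=\sum_{i<k}\log M_i$.

\begin{lemma}\label{lem:growth}
Let $Z_0=z$, and let $\mathcal G$ be the event that, for all $k\ge0$, \eqref{eq:couple} holds and
\[
|R_k/M_k-1|\le Z_k^{-1/4},\qquad|\log(Z_k/z)-Y_k|\le\log2,\qquad Z_k\ge\zeta_k:=\tfrac12z^{3/4}e^{\rho k/2}.
\]
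Then $\P_z(\mathcal G)\to1$ as $z\to\infty$. Moreover, for every initial size, almost surely on $\grow$, all large $k$ satisfy \eqref{eq:couple}, $|R_k/M_k-1|\le Z_k^{-1/4}$ and $Z_k\ge e^{\rho k/3}$.
\end{lemma}

\begin{proof}
Call $k$ bad if \eqref{eq:couple} fails or $|R_k/M_k-1|>Z_k^{-1/4}$. Under \eqref{eq:couple}, the latter inequality forces $(\sqrt{V_k}|N_k|+1)/M_k>Z_k^{1/4}$. Hence $k$ is bad with conditional probability at most $CZ_k^{-q}$. The probability that some $k$ with $Z_k\ge\zeta_k$ is bad is therefore at most $C\sum_k\zeta_k^{-q}$, which tends to zero as $z\to\infty$. By the strong law of large numbers, with probability tending to one we also have $Y_k\ge\rho k/2-\frac14\log z$ for all $k$.

Work on these two events, and suppose that $|\log(Z_i/z)-Y_i|\le\log2$ for $i\le k$. Then each such $i$ has $Z_i\ge\zeta_i$ and is not bad. So, for large $z$,
\[
|\log(Z_{k+1}/z)-Y_{k+1}|\le\sum_{i\le k}|\log(R_i/M_i)|\le2\sum_i\zeta_i^{-1/4}\le\log2 .
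\]
By induction, $\mathcal G$ occurs. For the last claim, apply the strong Markov property at the first time the population exceeds a level, and let that level tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mu}]
The first claim holds because $\mathcal G\subset\grow$. The second holds because $R_k/M_k\to1$ on $\grow$, and the empirical measure of the $M_k$ converges to $\mu$.
\end{proof}

\subsection{Entropy controls the one-step distances}

For finite measures with densities $p$ and $p'$, let $H(p,p')=\|\sqrt p-\sqrt{p'}\|_2$. For a finite measure $\nu$, let $\nu^t$ be the density of $\nu*\mathrm N(0,t)$, and let $I(\nu^t)=\int(\partial_x\nu^t)^2/\nu^t$.

\begin{lemma}\label{lem:fisher}
Let $\nu$ be a measure on $\R$ with mass $a\in(0,1]$.
\begin{enumerate}
\item[(i)] $I(\nu^t)$ is non-increasing in $t$, and $\int(\partial_x^2\nu^{2t})^2/\nu^{2t}\le I(\nu^t)/t$.
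\item[(ii)] If $\nu$ has a density bounded by $f$, then for all $s>0$,
\[
\int_0^sI(\nu^t)\,dt\le2\int\Big(\log^+f(x)+\log(1+x^2)+\log\frac{\pi(1+s)}a\Big)\nu(dx).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n_s$ be the $\mathrm N(0,s)$ density. By the Cauchy--Schwarz inequality,
\[
\frac{(\partial_x\nu^t*n_s)^2}{\nu^{t+s}}\le\frac{(\partial_x\nu^t)^2}{\nu^t}*n_s,
\qquad
\frac{(\partial_x\nu^t*\partial_xn_t)^2}{\nu^{2t}}\le\frac{(\partial_x\nu^t)^2}{\nu^t}*\frac{(\partial_xn_t)^2}{n_t}.
\]
Integrate, using $\int(\partial_xn_t)^2/n_t=1/t$.

(ii) By truncation and Fatou's lemma, we may assume that $\nu$ has compact support. De Bruijn's identity $\frac d{dt}\int\nu^t\log\nu^t=-\frac12I(\nu^t)$ gives
\[
\int_\epsilon^sI(\nu^t)\,dt=2\int\nu^\epsilon\log\nu^\epsilon-2\int\nu^s\log\nu^s .
\]
Since $x\log^+x$ is convex, $\int\nu^\epsilon\log\nu^\epsilon\le\int\log^+f\,d\nu$. The relative entropy of $\nu^s/a$ with respect to the Cauchy law is non-negative, so $-\int\nu^s\log\nu^s\le\int\nu^s\log(\pi(1+x^2)/a)$. Finally, $\E\log(1+(x+\sqrt sN)^2)\le\log(1+x^2)+\log(1+s)$ by Jensen's inequality. Let $\epsilon\to0$.
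\end{proof}

\begin{lemma}\label{lem:onestep}
Under the assumptions of Theorem \ref{thm:no}, there is a function $h$ on $(0,1]$ such that $h(t)^2/t$ is non-increasing, $\int_0^1h(t)^2\,dt/t<\infty$, and
\[
H\big(\L(M+\sqrt{tV}N),\ \L(M'+\sqrt{tV'}N)\big)\le h(t).
\]
\end{lemma}

\begin{proof}
Adding a common measure to two measures does not increase $H$. We may therefore restrict both laws to the event that the first coordinate lies in $U$, and assume $\mu(U)>0$. By the triangle inequality, it suffices to compare each restricted law with the one in which the variance variable is replaced by $1$. We treat the unprimed process.

Define $V^{(s)}=V\vee s$ for $s<1$, and $V^{(s)}=(V\vee1)\wedge s$ for $s\ge1$. The first family joins $V$ to $V\vee1$, and the second joins $1$ to $V\vee1$. Let $p_{t,s}$ be the density of $\P(M+\sqrt{tV^{(s)}}N\in\cdot\,,\,M\in U)$. Let
\[
\nu_s=\P(M\in\cdot\cap U,\ V\le s)\quad(s<1),\qquad\nu_s=\P(M\in\cdot\cap U,\ V>s)\quad(s\ge1).
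\]
On the event that defines $\nu_s$ we have $V^{(s)}=s$. By the heat equation, $p_{t,s}$ is locally absolutely continuous in $s\ne1$, and
\[
\partial_sp_{t,s}=\tfrac t2\,\partial_x^2\nu_s^{st}\quad\text{for almost every }s,\qquad p_{t,s}\ge\nu_s^{st}.
\]
Lemma \ref{lem:fisher}(i) now gives $\|\partial_s\sqrt{p_{t,s}}\|_2^2\le(t/s)\,I(\nu_s^{st/2})$. Integrating along the two families, the distance in question is at most
\[
h_0(t)=\int_0^\infty\big(st\,I(\nu_s^{st/2})\big)^{1/2}\,\frac{ds}s .
\]
By Lemma \ref{lem:fisher}(i), $h_0(t)/\sqrt t$ is non-increasing. By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\Big(\int_0^1h_0(t)^2\,\frac{dt}t\Big)^{1/2}\le\int_0^\infty\Big(2\int_0^{s/2}I(\nu_s^t)\,dt\Big)^{1/2}\frac{ds}s .
\end{equation}

We bound the inner integral by Lemma \ref{lem:fisher}(ii). On the event that defines $\nu_s$ we have $|\log V|\ge|\log s|$. So $\int\log^+f\,d\nu_s\le C(1+|\log s|)^{-3}$ by \eqref{eq:cond}. The mass of $\nu_s$ is at most $C(s\wedge s^{-1})^q$, and $\log(1+M^2)$ is square integrable. Hence the other two terms are $O((s\wedge s^{-1})^{q/2})$. The right side of \eqref{eq:mink} is thus at most $C\int_0^\infty(1+|\log s|)^{-3/2}ds/s<\infty$. Take $h$ to be the sum of $h_0$ and its analogue for the primed process.
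\end{proof}

\subsection{From one step to the whole trajectory}

Let $H_z$ be the Hellinger distance between the two one-step laws from $z$. The next lemma is a version of a classical inequality \cite{kls86}. We include its short proof.

\begin{lemma}\label{lem:path}
For $0<\epsilon<1$, $\ \|\P_z-\P'_z\|_{TV}\le2\sqrt\epsilon+\P_z\big(\sum_kH_{Z_k}^2>\epsilon\big)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k$ with $\sum_{i\le k}H_{Z_i}^2>\epsilon$. Let $\P^*$ be the law of the process that uses the primed transition from generation $k$ when $k<\tau$, and the unprimed one when $k\ge\tau$. Along every path, the product of the one-step Hellinger affinities of $\P_z$ and $\P^*$ is $\prod_{k<\tau}(1-H_{Z_k}^2/2)\ge1-\epsilon/2$. By backward induction, their affinity over any finite horizon is at least $1-\epsilon/2$. Hence $\|\P_z-\P^*\|_{TV}\le\sqrt\epsilon$. Since $\P^*$ and $\P'_z$ agree on $\{\tau=\infty\}$, we also have $\|\P^*-\P'_z\|_{TV}\le\P^*(\tau<\infty)\le\P_z(\tau<\infty)+\sqrt\epsilon$.
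\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
(i) We have $H^2\le2\|\cdot\|_{TV}$, and rescaling and rounding do not increase $H$. Lemmas \ref{lem:gauss} and \ref{lem:onestep} therefore give
\[
H_z^2\le Cz^{-q}+3h(1/z)^2\le Cz^{-q}+3e\int_{1/(ez)}^{1/z}h(t)^2\,\frac{dt}t ,
\]
where the second step uses the monotonicity of $h(t)^2/t$. Start from $z$. On $\mathcal G$, the condition $1/(eZ_k)\le t\le1/Z_k$ forces $t\le2z^{-3/4}$. It also confines $Y_k$ to an interval of length $1+2\log2$ that depends only on $t$ and $z$. The random walk $Y$ is transient, so its expected number of visits to such an interval is bounded uniformly. Thus
\[
\E_z\Big[\sum_kH_{Z_k}^2;\ \mathcal G\Big]\le Cz^{-3q/4}+C\int_0^{2z^{-3/4}}h(t)^2\,\frac{dt}t\longrightarrow0 .
\]
Now apply Markov's inequality and Lemmas \ref{lem:growth} and \ref{lem:path}.

(ii) Suppose that $\hat\theta_n$ is weakly consistent and $\theta\ne\theta'$. Testing with the events $\{|\hat\theta_n-\theta|<|\theta-\theta'|/2\}$ gives
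\[
\|\P_z-\P'_z\|_{TV}\ge\P_z(Z_n\to\infty)+\P'_z(Z_n\to\infty)-1 .
\]
The right side tends to $1$ by Proposition \ref{prop:mu}, which contradicts (i).

(iii) Let $E\subset\grow$ be $\P_z$-null. Every finite path with positive $\P'_z$-probability has positive $\P_z$-probability, and so $E$ has conditional $\P_z$-probability zero given that path. By the Markov property, $\P'_z(E\mid Z_0,\dots,Z_n)\le\|\P_{Z_n}-\P'_{Z_n}\|_{TV}$. Under $\P'_z$, the left side tends to $1$ almost surely on $E$, by L\'evy's zero--one law. The right side tends to $0$ on $E$, by (i). Hence $\P'_z(E)=0$. The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of necessity in Corollary \ref{cor:main} and Theorem \ref{thm:lebesgue}(ii)]
Every $Q$ with compact support in $(0,\infty)^2$ and $\E\log M>0$ arises from a bounded CBP. Indeed, take $\eta=(M,V)$ and Bernoulli offspring with a parameter $p<1$ so close to $1$ that $(1-p)M\le V$. Then set $A=M/p$, $B=(V-(1-p)M)/p^2$ and $\phi(z)=0\vee[Az+\sqrt{Bz}\,N']$.

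If $\mu\in\LL$, apply Theorem \ref{thm:no} to processes with $V=v(M)$ and $V'=2v(M')$. This proves necessity in Corollary \ref{cor:main}.

Next, let $\theta$ be continuous and estimable on $\Pi_\Theta$, and let $Q,Q'\in\Theta$ satisfy $Q_S=Q'_S$. Let $f$ be the density of the absolutely continuous part of $\mu$, and put $U_l=\{x\notin S:f(x)\le l\}$. Define $Q^{(l)}\in\Theta$ to equal $Q'$ on $U_l\times[v_-,v_+]$ and $Q$ elsewhere. By Theorem \ref{thm:no}, $\theta(Q^{(l)})=\theta(Q)$. As $l\to\infty$, $Q^{(l)}\to Q'$ in total variation. So $\theta(Q')=\theta(Q)$.
\end{proof}

\section{Proofs of consistency results}\label{sec:proofsyes}

The process is now bounded. We write $v_+$ for an upper bound on $V$. We use only the following consequence of Lemma \ref{lem:growth}: almost surely on $\grow$, for all large $k$,
\begin{equation}\label{eq:facts}
|R_k-R_k^*|\le t_k,\qquad t_k\le e^{-ck},\qquad t_{k+1}\ge c\,t_k,\qquad\text{where }R_k^*=M_k+\sqrt{t_kV_k}\,N_k .
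\end{equation}

The plan is as follows. For a smooth function $\chi$, the mean of $\chi(R^*_k)-\chi(M_k)$ given $t_k$ is approximately $\frac12t_k\E[V\chi''(M)]$. We choose one test function for each dyadic scale, so that their second derivatives add up to a function $g\ge0$. The sum of the corresponding statistics estimates $\E[Vg(M)]$, which is of order $D=\int g\,d\mu$. For our choice of $g$, the variance of this sum is also of order $D$, and $D$ diverges when $\mu\notin\LL$. To treat \textbf{S2} at the same time, we allow higher moments of $V$ and a truncation level $\lambda$.

\subsection{Test functions}

Let $\lambda\in[1,\infty]$ and $y_j=2^{-j}$. All constants below are independent of $\lambda$, $j$ and $J$. For a measure $0\le\nu\le\mu$ and a point $\zeta=x+\ii y$ with $y>0$, put
\[
F_\nu(\zeta)=1+\int\frac{\ii\,\nu(dw)}{\zeta-w},\qquad
u_\nu(\zeta)=\operatorname{Re}F_\nu(\zeta)=1+\pi(P_y*\nu)(x),
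\]
where $P_y$ is the Poisson kernel. Write $F=F_\mu$ and $u=u_\mu$. Define
\[
G=\log\frac{1+1/\lambda}{1/F+1/\lambda},\qquad g(x,y)=\operatorname{Re}G(x+\ii y),\qquad D(y)=\int g(x,y)\,\mu(dx),\qquad D_J=D(y_J).
\]
For $\lambda=\infty$, this gives $g=\log|F|$. Let $W(s)=1/(s+s^2/\lambda)$, and define $\Phi$ on $[1,\infty)$ by $\Phi''=W$ and $\Phi(1)=\Phi'(1)=0$. Then $\Phi'(s)=\log\frac{1+1/\lambda}{1/s+1/\lambda}$. Since $\operatorname{Re}F\ge1$,
\begin{equation}\label{eq:G}
0\le\Phi'(u)\le g\le\log(1+\lambda)\wedge\log(2|F|),\qquad|G'|\le W(u)|F'|,\qquad|G^{(p)}|\le C_py^{-p}\quad(p\ge1).
\end{equation}
The second bound follows from $G'=F'/(F(1+F/\lambda))$. The third is the gradient estimate for the harmonic function $\operatorname{Im}G$, which is bounded by $\pi/2$. Note also that $|F|\le1+1/y$. Define
\[
\En_j(\nu)=\int_{y_j/4}^{4y_j}\int_\R y\,W(u)\,|F_\nu'|^2\,dx\,dy .
\]

\begin{lemma}\label{lem:energy}
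\begin{enumerate}
\item[(i)] For all $0\le\nu\le\mu$, $\ \sum_{j=1}^J\En_j(\nu)\le C(1+D_J)$.
\item[(ii)] If $\lambda=\infty$ and $\mu\notin\LL$, then $D_J\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(y)=\int\Phi(u_\nu(x+\ii y))\,dx$. We have $\Delta\Phi(u_\nu)=W(u_\nu)|F_\nu'|^2$. Since $\nu$ has compact support, we may differentiate under the integral, and the term $\partial_x^2$ integrates to zero. So $k''(y)=\int W(u_\nu)|F_\nu'|^2dx$. Also $0\le k(y)\le\frac12\int(u_\nu-1)^2dx\le C/y$. Thus $k$ is convex and vanishes at infinity, which gives $k(\epsilon)=\int_\epsilon^\infty(y-\epsilon)k''(y)\,dy$.

Now $u_\nu\le u$ and $W$ is decreasing. Moreover, $\Phi(u)\le(u-1)\Phi'(u)\le(u-1)g$. Therefore
\begin{equation}\label{eq:green}
\int_\epsilon^\infty\!\!\int_\R(y-\epsilon)W(u)|F_\nu'|^2dx\,dy\le\int\Phi(u(x+\ii\epsilon))\,dx\le\pi\int(P_\epsilon*\mu)(x)\,g(x,\epsilon)\,dx=\pi D(2\epsilon).
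\end{equation}
The last step holds because $g$ is bounded and harmonic on $\{y\ge\epsilon\}$. Take $\epsilon=y_J/8$. The strips that define the $\En_j$ have bounded overlap, and $y\le2(y-\epsilon)$ on those with $j\le J$. Also $D(y_J/4)\le D_J+C$ by \eqref{eq:G}. This proves (i).

For $\lambda=\infty$ we have $\Phi(s)=s\log s-s+1$. Suppose that $D_J$ is bounded along a subsequence. By \eqref{eq:green}, the densities $P_\epsilon*\mu$ are then uniformly integrable along a sequence $\epsilon\to0$. So their weak limit $\mu$ has a density $f$. They converge to $f$ almost everywhere, and Fatou's lemma gives $\int\Phi(1+\pi f)<\infty$. Hence $\mu\in\LL$.
\end{proof}

Fix an integer $r\ge1$ and a smooth function $\varphi:\R\to[0,1]$ whose derivatives are all bounded. Constants may now depend on $r$ and $\varphi$. For $j\ge1$, define
\[
\psi_j(x)=\frac{(-1)^{r+1}}{(2r)!}\int_{y_j}^{2y_j}y^{2r}\,\partial_yg(x,y)\,dy,\qquad\chi_j=\varphi\,\psi_j,\qquad
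e_j(\nu)=y_j+\sqrt{\En_j(\mu)\,\En_j(\varphi\nu)} .
\]
By Lemma \ref{lem:energy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:esum}
\sum_{j=1}^Je_j(\nu)\le C(1+D_J)\qquad\text{for all }0\le\nu\le\mu .
\end{equation}

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item[(i)] $\|\chi_j^{(p)}\|_\infty\le C_py_j^{2r-p}$ for $p\ge0$, and $\sum_{j=1}^J\chi_j^{(2r)}=\varphi\,g(\cdot,y_J)+O(1)$ uniformly on $\R$.
\item[(ii)] For $p\ge1$, $h\in\R$ and $0\le\nu\le\mu$,
\[
\Big|\int\chi_j^{(p)}(x+h)\,\nu(dx)\Big|\le C_p\,y_j^{2r-p}(1+|h|/y_j)^2\,e_j(\nu).
\]
\item[(iii)] For $h_0\ge0$, $\ \int\sup_{|h|\le h_0}\chi_j(x+h)^2\,\mu(dx)\le Cy_j^{4r}(1+h_0/y_j)^2\,\En_j(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:G}, $\|\psi_j^{(p)}\|_\infty\le C_py_j^{2r-p}$. Leibniz's rule gives the same bound for $\chi_j$, together with
\begin{equation}\label{eq:leibniz}
\chi_j^{(p)}(x+h)=\varphi(x)\,\psi_j^{(p)}(x+h)+O\big(y_j^{2r-p}(y_j+|h|)\big).
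\end{equation}
Since $g$ is harmonic, $\partial_x^{2r}g=(-1)^r\partial_y^{2r}g$. Hence
\[
\sum_{j=1}^J\psi_j^{(2r)}=-\int_{y_J}^1\frac{y^{2r}}{(2r)!}\,\partial_y^{2r+1}g\,dy
=-\bigg[\sum_{p=0}^{2r}\frac{(-y)^p}{p!}\,\partial_y^pg\bigg]_{y=y_J}^{y=1}.
\]
By \eqref{eq:G}, every term other than $g(\cdot,y_J)$ is bounded. The errors in \eqref{eq:leibniz} with $p=2r$ and $h=0$ are summable in $j$, and (i) follows.

(ii) By \eqref{eq:leibniz}, it suffices to bound $\int\psi_j^{(p)}(x+h)\,\tilde\nu(dx)$, where $\tilde\nu=\varphi\nu$. Let $y\in[y_j,2y_j]$ and $y'=y/2$. Poisson's formula and an integration by parts give
\[
\int G^{(p+1)}(x+h+\ii y)\,\tilde\nu(dx)=-\frac1\pi\int G^{(p)}(x+h+\ii y')\,\partial_xu_{\tilde\nu}(x+\ii y')\,dx .
\]
By the Cauchy--Schwarz inequality, the modulus of this is at most
\begin{equation}\label{eq:cs}
\bigg(\int\frac{|G^{(p)}(x+h+\ii y')|^2}{W(u(x+\ii y'))}\,dx\bigg)^{1/2}\bigg(\int\big(W(u)|F'_{\tilde\nu}|^2\big)(x+\ii y')\,dx\bigg)^{1/2}.
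\end{equation}
Let $\mathcal B_x$ be the disc with centre $x+h+\ii y'$ and radius $y'/2$. Cauchy's estimate gives
\[
|G^{(p)}(x+h+\ii y')|^2\le Cy^{-2p}\iint_{\mathcal B_x}|G'|^2 .
\]
Comparing Poisson kernels, $u(x+\ii y')\le C(1+|h|/y)^2u(\zeta)$ for $\zeta\in\mathcal B_x$. Since $1/W(s)=s+s^2/\lambda$, it follows that
\[
1/W(u(x+\ii y'))\le C(1+|h|/y)^4/W(u(\zeta)).
\]
Also $|G'|^2/W(u)\le W(u)|F'|^2$ by \eqref{eq:G}. The discs lie in the strip that defines $\En_j$, and each point belongs to $\mathcal B_x$ for a set of $x$ of length at most $y$. So the first factor in \eqref{eq:cs} is at most $Cy^{-p}(1+|h|/y)^2\En_j(\mu)^{1/2}$. By the Cauchy--Schwarz inequality, the integral of the second factor over $y\in[y_j,2y_j]$ is at most $C\En_j(\tilde\nu)^{1/2}$. Since $\partial_x^p\partial_yg=\operatorname{Re}(\ii G^{(p+1)})$, this proves (ii).

(iii) We have $\chi_j(x)^2\le Cy_j^{4r+1}\int_{y_j}^{2y_j}|G'(x+\ii y)|^2dy$. For $y\in[y_j,2y_j]$, the sub-mean value inequality gives
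\[
\sup_{|h|\le h_0}|G'(x+h+\ii y)|^2\le Cy^{-2}\int_{y/2}^{3y/2}\int_{|x'-x|\le h_0+y}|G'(x'+\ii y')|^2\,dx'\,dy' .
\]
Integrate against $\mu(dx)$. From the form of the Poisson kernel,
\[
\mu\{x:|x-x'|\le h_0+y\}\le C(1+h_0/y)^2\,y'\,u(x'+\ii y').
\]
Finally, $u|G'|^2\le W(u)|F'|^2$, because $uW(u)\le1$. The result follows.
\end{proof}

\subsection{A statistic for known $\mu$}

Define the integers
\[
a_1=1,\qquad a_i=1+r\sum_{l<i}(a_l+1),\qquad a=r\sum_{l\le r}(a_l+1),\qquad b=4a+12 .
\]
For an integer $\Lambda\ge2$, for $j\ge1$ and for $1\le i\le r$, let
\[
k_{j,i}=\min\{k:t_k\le y_j^2\Lambda^{-a_i}\},\qquad\tau_{j,i}=t_{k_{j,i}}/y_j^2 .
\]
Call $(j,i)$ \textit{regular} if $k_{j,i}<\infty$ and $\tau_{j,l}\ge\Lambda^{-a_l-1}$ for all $l\le i$. Dropping the index $j$, define weights $w_i$ by
\[
c_1=1,\qquad c_i=-\sum_{l<i}c_l\,\tau_l^{\,l-i},\qquad w_i=c_i\,\tau_i^{\,i-r-1}.
\]
Both $w_{j,i}$ and the regularity of $(j,i)$ are determined at time $k_{j,i}$.

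By induction, $|c_i|\le C\prod_{l<i}\tau_l^{-r}$. So for a regular pair we have $|w_i|\le C\Lambda^a$ and $|c_i|\tau_i\le C/\Lambda$. For $p=r+1-i$, the recursion gives $\sum_lw_l\tau_l^p=\1_{\{i=1\}}+\sum_{l>i}c_l\tau_l^{l-i}$. Hence, if $(j,r)$ is regular,
\begin{equation}\label{eq:weights}
\sum_{i=1}^rw_i\tau_i^p=\1_{\{p=r\}}+O(1/\Lambda)\quad(1\le p\le r),\qquad\sum_{i=1}^r|w_i|\tau_i^{r+1}=O(1/\Lambda).
\end{equation}
Our statistic is
\[
T(\Lambda,J)=2^rr!\sum_{j=1}^Jy_j^{-2r}\sum_{i=1}^rw_{j,i}\Big(\chi_j(R_{k_{j,i}})-\int\chi_j\,d\mu\Big).
\]
The truncation level may be any deterministic function $\lambda=\lambda(\Lambda)$. The quantities $g$, $\chi_j$, $\En_j$ and $D_J$ then depend on $\Lambda$. The next bound is uniform in $\Lambda$ and $J$, which will allow us to choose them from the data.

\begin{proposition}\label{prop:key}
Almost surely on $\grow$, there is a finite random $K$ such that, for all $\Lambda\ge K$ and $J\ge1$, all pairs $(j,i)$ are regular and
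\[
\big|T(\Lambda,J)-\E[V^r\varphi(M)g(M,y_J)]\big|\le K\big(D_J/\Lambda+\Lambda^{a+2}(1+D_J)^{3/4}\big).
\]
\end{proposition}

\begin{proof}
\textit{Reduction.} Suppose that \eqref{eq:facts} holds for $k\ge k_0$. Take $\Lambda\ge1/c$ so large that $1/\Lambda<\min_{k\le k_0}t_k$. Then every $k_{j,i}$ is finite and exceeds $k_0$, and every pair is regular. By Lemma \ref{lem:test}(i), replacing each $R_k$ by $R_k^*$ changes $T$ by at most $C\Lambda^a\sum_jy_j^{-1}y_j^2\le C\Lambda^a$. Make this replacement, and put
\[
\bar\chi_j(\tau)=\E\,\chi_j(M+y_j\sqrt{\tau V}N),\qquad
X_{j,i}=y_j^{-2r}w_{j,i}\big(\chi_j(R^*_{k_{j,i}})-\bar\chi_j(\tau_{j,i})\big).
\]
Set $X_{j,i}=0$ when $(j,i)$ is not regular. Then $T/(2^rr!)$ is the sum of the $X_{j,i}$ and of the drift terms $y_j^{-2r}w_{j,i}(\bar\chi_j(\tau_{j,i})-\bar\chi_j(0))$.

\medskip
\textit{The drift.} The $p$th derivative of $s\mapsto\E\chi_j(x+\sqrt{ts}N)$ is $(t/2)^p\,\E\chi_j^{(2p)}(x+\sqrt{ts}N)$. Taylor's formula in $s$, between $0$ and $V$, gives for $0\le\tau\le1$
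\[
y_j^{-2r}\big(\bar\chi_j(\tau)-\bar\chi_j(0)\big)=\sum_{p=1}^r\beta_{j,p}\,\tau^p+\varrho_j(\tau)\,\tau^{r+1},
\]
where
\begin{align*}
\beta_{j,p}&=\frac{y_j^{2p-2r}}{2^pp!}\,\E\big[V^p\chi_j^{(2p)}(M)\big],\\
\varrho_j(\tau)&=\frac{y_j^2}{2^{r+1}r!}\int_0^{v_+}\E\big[(V-s)_+^r\,\chi_j^{(2r+2)}(M+y_j\sqrt{\tau s}N)\big]\,ds .
\end{align*}
The measures $\nu_p=\E[(V/v_+)^p;M\in\cdot\,]$ and $\tilde\nu_s=\E[((V-s)_+/v_+)^r;M\in\cdot\,]$ are dominated by $\mu$ and do not depend on $j$. Apply Lemma \ref{lem:test}(ii), conditionally on $N$. This gives $|\beta_{j,p}|\le Ce_j(\nu_p)$ and $|\varrho_j(\tau)|\le C\int_0^{v_+}e_j(\tilde\nu_s)\,ds$. By \eqref{eq:weights} and \eqref{eq:esum}, the drift terms contribute to $T$ the amount
\[
\sum_{j=1}^J\E\big[V^r\chi_j^{(2r)}(M)\big]+O\big((1+D_J)/\Lambda\big).
\]
By Lemma \ref{lem:test}(i), the sum equals $\E[V^r\varphi(M)g(M,y_J)]+O(1)$.

\medskip
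\textit{The fluctuations.} Fix $i$ and $\Lambda$. The variable $X_{j,i}$ has conditional mean zero given $\F_{k_{j,i}}$. By Lemma \ref{lem:test}(iii), applied with $h_0=y_j\sqrt{v_+}|N|$,
\[
\E X_{j,i}^2\le C\Lambda^{2a}\En_j(\mu).
\]
If $(j,i)$ is regular, then $k_{j+\Lambda,i}>k_{j,i}$, because $4^\Lambda>\Lambda$. So $X_{j,i}$ is $\F_{k_{j+\Lambda,i}}$-measurable. Thus the $X_{j,i}$ form a martingale difference sequence as $j$ runs through any residue class modulo $\Lambda$.

Put $\Sigma_J=1+\sum_{j\le J}\En_j(\mu)$, which is deterministic. Doob's inequality in each class, followed by the Cauchy--Schwarz inequality over the classes, gives for $l\ge1$
\[
\E\sup_{J:\,\Sigma_J\le2^l}\Big(\sum_{j\le J}X_{j,i}\Big)^2\le C\Lambda^{2a+1}2^l .
\]
Multiply by $2^{-3l/2}\Lambda^{-2a-4}$ and sum over $l$ and $\Lambda$. We obtain
\[
\E\sum_{\Lambda\ge2}\Lambda^{-2a-4}\sup_{J\ge1}\ \Sigma_J^{-3/2}\Big(\sum_{j\le J}X_{j,i}\Big)^2<\infty .
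\]
Hence, almost surely, $|\sum_{j\le J}X_{j,i}|\le K\Lambda^{a+2}\Sigma_J^{3/4}$ for all $\Lambda$ and $J$, with a finite random $K$. Since $\Sigma_J\le C(1+D_J)$ by Lemma \ref{lem:energy}, the proof is complete.
\end{proof}

\subsection{Replacing $\mu$ by its estimate}

Take $J=J_n$. A hat now indicates that $\mu$ has been replaced by $\hat\mu_n$ throughout a definition.

\begin{lemma}\label{lem:plug}
Almost surely on $\grow$, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] For each locally Lipschitz $v$, $\ \int v\,\hat g(\cdot,y_J)\,d\hat\mu_n-\int v\,g(\cdot,y_J)\,d\mu\to0$ uniformly in $\lambda$.
\item[(ii)] Uniformly over $K\le\Lambda\le\log n$, the generations $k_{j,i}$ with $j\le J$ are $O(\log n)$, and $\hat T(\Lambda,J)-T(\Lambda,J)\to0$.
\end{enumerate}
In particular, $\hat T(\Lambda,J_n)$ is eventually a function of $Z_0,\dots,Z_n$ for these $\Lambda$.
\end{lemma}

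\begin{proof}
By \eqref{eq:facts}, $\sum_k|R_k-M_k|<\infty$. So $\mu$ and all the $\hat\mu_n$ are supported in one random compact interval. Apply the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma to the $M_k$. This shows that the $L^1$-Wasserstein distance $\Delta_n$ between $\hat\mu_n$ and $\mu$ is $O(n^{-1/3})$.

For $y\le1$ we have $|\hat F-F|\le y^{-2}\Delta_n$, $|\hat F'-F'|\le2y^{-3}\Delta_n$ and $|F'|\le y^{-2}$. The map that sends $F$ to $G$ has its first two derivatives bounded on $\{\operatorname{Re}F\ge1\}$, uniformly in $\lambda$. Hence
\[
|\hat G-G|\le Cy^{-2}\Delta_n,\qquad|\hat G'-G'|\le Cy^{-4}\Delta_n .
\]
Both $g(\cdot,y)$ and its Lipschitz constant are $O(1/y)$. So the difference in (i) is $O(4^J\Delta_n)$, which tends to zero.

Next, $\|\hat\chi_j-\chi_j\|_\infty\le Cy_j^{2r-3}\Delta_n$ and $|\int\chi_j\,d(\hat\mu_n-\mu)|\le Cy_j^{2r-1}\Delta_n$. Therefore
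\[
|\hat T-T|\le C\Lambda^a8^J\Delta_n=O\big((\log n)^an^{1/4-1/3}\big)\to0 .
\]
Finally, $y_J^2\Lambda^{-a_r}\ge1/n$ for large $n$. So $k_{j,i}=O(\log n)$ by \eqref{eq:facts}.
\end{proof}

\subsection{Proofs of the theorems}

All limits in this subsection hold almost surely on $\grow$.

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Take $r=1$, $\varphi=1$ and $\lambda=\infty$. Then $a=2$, $b=20$, $\hat\psi_j=\hat\Psi_j/2$ and $y_j^{-2}w_{j,1}=1/t_{k_j}$. So the numerator of \eqref{eq:est} is $\hat T(\Lambda_n,J_n)$.

Write $D=D_{J_n}$ and $g=g(\cdot,y_{J_n})$. Lemma \ref{lem:energy}(ii) gives $D\to\infty$, and Lemma \ref{lem:plug}(i) gives $\hat D_n-D\to0$. Hence $\Lambda_n\to\infty$, and $\Lambda_n^{20}\le2D$ for large $n$. Also $\Lambda_n\le\log n$ for large $n$, because $D\le\log(1+2^{J_n})$. By Proposition \ref{prop:key}, Lemma \ref{lem:plug}(ii) and \eqref{eq:S1},
\[
\hat T(\Lambda_n,J_n)=\E[Vg(M)]+O(D/\Lambda_n)=\theta\int vg\,d\mu+o(D).
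\]
The denominator of \eqref{eq:est} is $\int vg\,d\mu+o(1)$. Since $g\ge0$ and $v\ge c$ on the support of $\mu$, we have $\int vg\,d\mu\ge cD$. Therefore $\hat\theta_n\to\theta$. This also completes the proof of Corollary \ref{cor:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lebesgue}]
Fix $r\ge1$ and $\varphi$, and choose $\lambda(\Lambda)$ so that $\log(1+\lambda)=\Lambda^b$. Then $0\le g\le\Lambda^b$. Put
\[
\delta(\Lambda,J)=\E\big|\Lambda^{-b}g(M,y_J)-\1_S(M)\big| .
\]
Let $\Lambda_n\to\infty$ be any sequence, possibly random, with $\Lambda_n\le\log n$. Since $D_J\le\Lambda^b$ and $b=4a+12$, Proposition \ref{prop:key} and Lemma \ref{lem:plug} give
\begin{equation}\label{eq:moments}
\Lambda_n^{-b}\,\hat T(\Lambda_n,J_n)=\E[V^r\varphi(M)\1_S(M)]+O\big(\delta(\Lambda_n,J_n)\big)+o(1).
\end{equation}

We next study $\delta$. At almost every point $x$ with respect to the singular part of $\mu$, we have $\mu([x-y,x+y])/y\to\infty$ as $y\to0$ \cite[Chapter 7]{rudin87}. At such a point $u(x+\ii y)\to\infty$, and so $g(x,y)\to\Lambda^b$ by \eqref{eq:G}. On the other hand, $1/F$ is a bounded analytic function that is not identically zero. It therefore has non-zero boundary values Lebesgue-almost everywhere \cite[Chapter II]{garnett07}. So $F^*(x)=\lim_{y\to0}|F(x+\ii y)|$ is finite for Lebesgue-almost every $x$. By \eqref{eq:G} and dominated convergence,
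\begin{equation}\label{eq:delta}
\limsup_{J\to\infty}\delta(\Lambda,J)\le\int_{\R\setminus S}1\wedge\frac{\log(2F^*)}{\Lambda^b}\,d\mu\longrightarrow0\qquad\text{as }\Lambda\to\infty .
\end{equation}

Below we use the functions $\varphi_l=((1+\tanh)/2)^l$, $l\ge0$. Enumerate the mixed moments $\int s^r\varphi_l(x)\,Q(dx,ds)$, with $r,l\ge0$, as $m_1(Q),m_2(Q),\dots$. They determine a compactly supported finite measure. If they converge to those of such a measure, then the measures converge weakly. We compare sequences of moments by the metric $\sum_i2^{-i}(1\wedge|m_i-m_i'|)$.

\medskip
(i) If $\mu$ is singular, then $\delta(\Lambda,J)=1-\Lambda^{-b}D_J$, and this tends to zero as $J\to\infty$ for each fixed $\Lambda$. Let $\Lambda_n$ be the largest integer $\Lambda\in[2,\log n]$ with $\hat D_{J_n}\ge\Lambda^b-\Lambda^{b-1}$, and let $\Lambda_n=2$ if there is none. By Lemma \ref{lem:plug}(i), $\Lambda_n\to\infty$ and $\delta(\Lambda_n,J_n)\le1/\Lambda_n+o(1)$. So \eqref{eq:moments} gives a strongly consistent estimator of $\E[V^r\varphi(M)]$ that does not depend on $\mu$. The case $r=1$, $\varphi=1$ is $\E V$.

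The moments with $r=0$ are estimated through $\hat\mu_n$. Enumerate the finitely supported laws on $(0,\infty)^2$ with rational atoms and weights. Let $\hat Q_n$ be the first one whose distance from the estimated moments is within $1/n$ of the infimum. Then $m_i(\hat Q_n)\to m_i(Q)$ for every $i$, and so $\hat Q_n\to Q$.

\medskip
(ii) Necessity was proved in Section \ref{sec:proofsno}. For sufficiency, note that $\delta$ depends only on $\mu$, which is now fixed. By \eqref{eq:delta} and a diagonal argument, there is a deterministic sequence $\Lambda_n\to\infty$, with $\Lambda_n\le\log n$ for large $n$, such that $\delta(\Lambda_n,J_n)\to0$. So \eqref{eq:moments} gives strongly consistent estimators of the moments of $Q_S$ with $r\ge1$. Those with $r=0$ are known.

The set $\Theta$ is compact. Each map $Q\mapsto m_i(Q_S)$ is continuous on $\Theta$, because $\1_S$ can be approximated in $L^1(\mu)$ by continuous functions. Choose $\hat Q_n$ from a countable dense subset of $\Theta$ as in (i), now matching the moments of its restriction to $S\times[v_-,v_+]$. Every limit point $Q^*$ of $\hat Q_n$ satisfies $Q^*_S=Q_S$. If $\theta$ is continuous and depends only on $Q_S$, it follows that $\theta(\hat Q_n)\to\theta(Q)$.

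The last assertion of the theorem holds because $\E V$ is a function of $Q_S$ on $\Theta$ exactly when $\mu(S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
In the proof of Lemma \ref{lem:gauss} we now have $\phi(z)=\alpha z(1+O(z^{\gamma-1}))$ outside the exceptional event. The same two bounds show that the one-step law is within $O(z^{-q})$ of that of $[\omega z+z^\gamma M+\sqrt{zV}N]$. Use this variable in the coupling \eqref{eq:couple}. The proof of Lemma \ref{lem:growth} applies with $Y_k=k\log\omega$ and $\rho=\log\omega$, after replacing the condition $|R_k/M_k-1|\le Z_k^{-1/4}$ by
\[
|Z_{k+1}/(\omega Z_k)-1|\le Z_k^{-(1-\gamma)/2}.
\]
In particular, $\hat\omega_n\to\omega$, and $\P_z(Z_n\to\infty)\to1$ as $z\to\infty$.

Suppose that two processes share $\omega$ and $\mu\in\LL$. Lemma \ref{lem:onestep} does not use the sign of $M$, and so $H_z^2\le Cz^{-q}+3h(z^{1-2\gamma})^2$. On $\mathcal G$, the sequence $\log t_k$ visits any unit interval a bounded number of times. The proof of Theorem \ref{thm:no} then goes through with $z^{1-2\gamma}$ in place of $1/z$.

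For the remaining claims, first define $R_k$ with the true value $\omega$. The rounding error in $R_k$ is at most $Z_k^{-\gamma}\le t_k$, so \eqref{eq:facts} holds. Nothing else about the process was used in this section, apart from the boundedness of $(M,V)$. Hence $\hat\mu_n$ and $\hat\theta_n$ are strongly consistent in this version.

Finally, $\hat\omega_n-\omega=O(Z_{n-1}^{\gamma-1})$. Replacing $\omega$ by $\hat\omega_n$ therefore changes $R_k$, for $k<n$, by
\[
O\big((Z_k/Z_{n-1})^{1-\gamma}\big)=O(e^{-c(n-k)}).
\]
This changes $\Delta_n$ by $O(1/n)$ and preserves the common compact support in Lemma \ref{lem:plug}. It changes each $R_{k_j}$ by $O(e^{-cn/2})$, since $k_j=O(\log n)$. By Lemma \ref{lem:test}(i), the effect of this last change on $T$ is $O(\Lambda^22^{J_n}e^{-cn/2})$, which tends to zero. So Lemma \ref{lem:plug} remains valid, and the conclusions follow.
\end{proof}

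\begin{thebibliography}{99}

\bibitem{bhk25} P.~Braunsteins, S.~Hautphenne and J.~Kerlidis. Existence and non-existence of consistent estimators in supercritical controlled branching processes. arXiv:2504.03389, 2025.

\bibitem{chen11} L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao. \textit{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{devroye18} L.~Devroye, A.~Mehrabian and T.~Reddad. The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

\bibitem{dion75} J.-P. Dion. Estimation of the variance of a branching process. \textit{Ann. Statist.}, 3:1183--1187, 1975.

\bibitem{dion79} J.-P. Dion and W.~W. Esty. Estimation problems in branching processes with random environments. \textit{Ann. Statist.}, 7:680--685, 1979.

\bibitem{engen98} S.~Engen, {\O}.~Bakke and A.~Islam. Demographic and environmental stochasticity: concepts and definitions. \textit{Biometrics}, 54:840--846, 1998.

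\bibitem{garnett07} J.~B. Garnett. \textit{Bounded Analytic Functions}. Springer, 2007.

\bibitem{goldstein10} L.~Goldstein. Bounds on the constant in the mean central limit theorem. \textit{Ann. Probab.}, 38:1672--1689, 2010.

\bibitem{gonzalez26} M.~Gonz\'alez, C.~Minuesa, I.~del Puerto and A.~N. Vidyashankar. Large deviations for controlled branching processes: random slopes, harmonic moments, and transfer principles. arXiv:2609.23696, 2026.

\bibitem{heyde74} C.~C. Heyde. On estimating the variance of the offspring distribution in a simple branching process. \textit{Adv. Appl. Probab.}, 6:421--433, 1974.

\bibitem{jiang25} X.~Jiang and A.~N. Vidyashankar. Ancestral inference and learning for branching processes in random environments. arXiv:2501.16526, 2025.

\bibitem{kls86} Yu.~M. Kabanov, R.~Sh. Liptser and A.~N. Shiryaev. On the variation distance for probability measures defined on a filtered space. \textit{Probab. Theory Related Fields}, 71:19--35, 1986.

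\bibitem{kakutani48} S.~Kakutani. On equivalence of infinite product measures. \textit{Ann. of Math.}, 49:214--224, 1948.

\bibitem{kersting17} G.~Kersting and V.~Vatutin. \textit{Discrete Time Branching Processes in Random Environment}. ISTE and Wiley, 2017.

\bibitem{lande03} R.~Lande, S.~Engen and B.-E. S{\ae}ther. \textit{Stochastic Population Dynamics in Ecology and Conservation}. Oxford University Press, 2003.

\bibitem{lockhart82} R.~Lockhart. On the non-existence of consistent estimates in Galton--Watson processes. \textit{J. Appl. Probab.}, 19:842--846, 1982.

\bibitem{matias02} C.~Matias. Semiparametric deconvolution with unknown noise variance. \textit{ESAIM Probab. Stat.}, 6:271--292, 2002.

\bibitem{mattner07} L.~Mattner and B.~Roos. A shorter proof of Kanter's Bessel function concentration bound. \textit{Probab. Theory Related Fields}, 139:191--205, 2007.

\bibitem{rudin87} W.~Rudin. \textit{Real and Complex Analysis}, third edition. McGraw-Hill, 1987.

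\bibitem{schwarz10} M.~Schwarz and S.~Van Bellegem. Consistent density deconvolution under partially known error distribution. \textit{Statist. Probab. Lett.}, 80:236--241, 2010.

\bibitem{smith69} W.~L. Smith and W.~E. Wilkinson. On branching processes in random environments. \textit{Ann. Math. Statist.}, 40:814--827, 1969.

\bibitem{stam59} A.~J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \textit{Information and Control}, 2:101--112, 1959.

\bibitem{stein33} P.~Stein. On a theorem of M.~Riesz. \textit{J. London Math. Soc.}, 8:242--247, 1933.

\bibitem{wei90} C.~Z. Wei and J.~Winnicki. Estimation of the means in the branching process with immigration. \textit{Ann. Statist.}, 18:1757--1773, 1990.

\bibitem{yanev76} N.~M. Yanev. Conditions for degeneracy of $\varphi$-branching processes with random $\varphi$. \textit{Theory Probab. Appl.}, 20:421--428, 1976.

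\end{thebibliography}

\end{document}
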